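\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The sum of two cyclotomic polynomials]{On Nicol's conjecture for the sum of two cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Nicol conjectured that, for integers $m,n>1$, the sum $\Phi_m(x)+\Phi_n(x)$ has at most one non-cyclotomic irreducible factor over the rationals. We treat the pairs with $\phi(m)>\phi(n)$ and $m/n\notin\{2,3,4,5,7\}$. For these we prove the conjecture apart from finitely many possible exceptions and the polynomials obtained from them by replacing $x$ with a power of $x$. In particular, the conjecture holds for a set of pairs of density one, and for all but finitely many $m$ when $n$ is fixed. The case $\phi(m)=\phi(n)$ remains open.
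\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the factorization over $\Q$ of
\[
f(x)=\Phi_m(x)+\Phi_n(x),
\]
where $m$ and $n$ are integers exceeding $1$ and $\Phi_r$ is the $r$th cyclotomic polynomial. The \emph{non-cyclotomic part} of $f$ is what is left after all cyclotomic factors have been divided out. A conjecture of C.~Nicol (see \cite[Conjecture~1.2]{fms}) asserts that this part is either $2$ or irreducible in $\Q[x]$.

The closest earlier work is that of M.~Filaseta, L.~Martirosyan and L.~C.~Swan \cite{fms}. They checked the conjecture for $m,n\le500$ and proved it for $m=\ell^tp$ and $n=\ell^tq$, where $p>q>\ell$ are primes and $t\ge0$. The case of two primes was first obtained by A.~Borisov, as reported there. They also proved it for almost all pairs of coprime odd squarefree integers up to $y$ with prescribed numbers of prime factors, provided these two numbers have the same parity and are $o(\sqrt{\log\log y})$. These families have density zero. The proofs require a multiple of $f$ whose non-constant terms all have coefficient $1$.

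Our argument uses almost no information about the coefficients of $f$, and it allows $m$ and $n$ to have any number of prime factors. We consider the pairs for which
\begin{equation}\label{hyp}
m,n>1,\qquad \phi(m)>\phi(n),\qquad m/n\notin\{2,3,4,5,7\}.
\end{equation}
Call such a pair \emph{exceptional} if the non-cyclotomic part of $f$ is reducible. No exceptional pair is known. We prove the following.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $P$ with the following property. If $m$ and $n$ satisfy \eqref{hyp}, then the non-cyclotomic part of $\Phi_m(x)+\Phi_n(x)$ has at most two irreducible factors. It is irreducible if either
\begin{itemize}
\item[(i)] $m$ has a prime factor exceeding $P$, or
\item[(ii)] some prime power $p^a$ with $a\ge2$ divides $m$ but not $n$.
\end{itemize}
Moreover, only finitely many exceptional pairs $(m_0,n_0)$ have $m_0$ squarefree, and every exceptional pair has the form $(dm_0,dn_0)$ for one of these, with
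\[
\Phi_{dm_0}(x)+\Phi_{dn_0}(x)=\Phi_{m_0}(x^d)+\Phi_{n_0}(x^d).
\]
\end{theorem}

Thus, under \eqref{hyp}, Nicol's conjecture is reduced to a finite computation. We have not evaluated $P$ or carried out this computation. Nor do we settle the conjecture for the five excluded ratios, or for $\phi(m)=\phi(n)$, where $f$ is reciprocal and our method does not apply.

Write $\tilde w(x)=x^{\deg w}w(1/x)$. Following an idea of W.~Ljunggren \cite{lju}, we compare a factorization $f=uv$ with the polynomial $\tilde uv$. This idea also underlies \cite{fms} and, over cyclotomic fields, the work of J.~Kaur and H.~Kumar \cite{kk}. Our starting point is that $u/\tilde u$ takes a root of unity as its value at each primitive $m$th root of unity $\xi$. We then compare its values at $\xi$ and $\zeta\xi$, where $\zeta$ has prime order. Comparisons of this kind are familiar from \cite{ad,bs}. They force $u$ and $v$ to have degree close to $\phi(m)/2$, and the constant term $f(0)=2$ rules out that possibility.

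Section~\ref{secdeg} contains a general lower bound for degrees, which is applied to the factors of $f$ in Section~\ref{secfac}. Section~\ref{secred} reduces the problem to squarefree $m$. That case is divided between Sections~\ref{seclarge} and~\ref{secsmall} according to the size of $\phi(n)$. Consequences and examples are collected in Section~\ref{secapp}.

\section{Rational functions at roots of unity}\label{secdeg}

Let $U_r$ denote the set of primitive $r$th roots of unity. The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. For a prime $p$ dividing $r$, set
\[
\Psi_{r,p}=\begin{cases}1&\text{if }p^2\mid r,\\ \Phi_{r/p}&\text{if }p^2\nmid r,\end{cases}
\qquad\text{so that}\qquad
\Psi_{r,p}(x)\Phi_r(x)=\Phi_{r/p}(x^p).
\]
The degree of $\Psi_{r,p}$ is $0$ or $\phi(r)/(p-1)$, and its roots have order prime to $p$. Let $\zeta\in U_p$. The $\xi\in U_r$ for which $\zeta\xi\in U_r$ are the roots of
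\begin{equation}\label{omega}
\frac{\Phi_{r/p}(x^p)}{\Psi_{r,p}(x)\Psi_{r,p}(\zeta x)},
\end{equation}
and there are $\phi(r)-\deg\Psi_{r,p}$ of them.

Suppose that $B=b/c$, with $b,c\in\Q[x]$ coprime, takes a root of unity as its value at some point of $U_r$. By conjugation, there are $\epsilon=\pm1$ and $j\in\Z$ such that $B(\xi)=\epsilon\xi^j$ for all $\xi\in U_r$. Hence
\begin{equation}\label{Delta}
\Delta(x)=b(\zeta x)c(x)-\zeta^jb(x)c(\zeta x)
\end{equation}
is divisible by \eqref{omega}. Suppose further that $b(0)c(0)\ne0$ and $\Delta=0$. Taking $x=0$ gives $\zeta^j=1$, so $B(\zeta x)=B(x)$ and $b,c\in\Q[x^p]$.

\begin{lemma}\label{degree}
Suppose $B\in\Q(x)$ is not a constant times a power of $x$, and its value at some point of $U_r$ is a root of unity. Then $\deg B\ge 3\phi(r)/8$.
\end{lemma}

\begin{proof}
We use induction on $r$. Removing a power of $x$ does not increase the degree, so we may take $b(0)c(0)\ne0$. If $r\mid6$, the bound follows from $\deg B\ge1$. Otherwise, choose a prime $p\mid r$ with $p^2\mid r$ or $p\ge5$. If $\Delta\ne0$, then
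\[
2\deg B\ge\phi(r)-\deg\Psi_{r,p}\ge3\phi(r)/4.
\]
If $\Delta=0$, then $B(x)=B_1(x^p)$, and $B_1$ satisfies the hypotheses for $r/p$. In this case $\deg B\ge3p\,\phi(r/p)/8\ge3\phi(r)/8$.
\end{proof}

The constant cannot be improved. The polynomial $w=x^3-x^2+1$ divides $\Phi_{15}-1$, so its values on $U_{15}$ are units, and the lemma applies to $w/\tilde w$ with $r=15$.

\section{The factors of $\Phi_m(x)+\Phi_n(x)$}\label{secfac}

From now on we assume \eqref{hyp} and write
\[
M=\phi(m),\qquad N=\phi(n),\qquad\delta=M-N,\qquad X=x^\delta.
\]
Divisors of $f$ are always taken to be monic and in $\Z[x]$. We have
\begin{equation}\label{basic}
\tilde f=\Phi_m+X\Phi_n\qquad\text{and}\qquad Xf-\tilde f=(X-1)\Phi_m.
\end{equation}
It follows, as in \cite[Lemma~3.1]{fms}, that $\gcd(f,\tilde f)$ divides $X-1$. In particular, every non-cyclotomic irreducible factor $w$ of $f$ is coprime to $\tilde w$. Since $f$ is positive on $[0,\infty)$, its divisors have positive constant terms, and each of its cyclotomic factors $C$ satisfies $\tilde C=C$.

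We use two known results. First, $|\operatorname{Res}(\Phi_m,\Phi_n)|$ equals $\ell^N$ if $m/n$ is a power of a prime $\ell$, and equals $1$ otherwise \cite{apo}. Second, by a theorem of F.~Amoroso and R.~Dvornicich \cite{ad}, a non-zero element of a cyclotomic field which is not a root of unity has absolute logarithmic height at least $(\log5)/12$.

\begin{lemma}\label{phase}
Let $w$ be a divisor of $f$. The values of $w/\tilde w$ on $U_m$ are roots of unity. So are its values on $U_n$, provided that $N>M/4$ or $m$ is squarefree.
\end{lemma}

\begin{proof}
Let $\xi$ be in $U_m$ or $U_n$, and set $\gamma=w(\xi)/\overline{w(\xi)}$. We need to show that $\gamma$ is a root of unity. All conjugates of $\gamma$ have absolute value $1$, so by Kronecker's theorem it is enough for $\gamma$ to be a unit. This is so when $m/n$ is not a prime power, because $w(\xi)$ then divides the unit $f(\xi)$.

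Let $m/n=\ell^a$. By \eqref{hyp} we have $\ell^a\ge8$, so $M/N\ge\phi(\ell^a)\ge4$. For $\xi\in U_m$, write $(\gamma)=\mathfrak a/\overline{\mathfrak a}$ with $\mathfrak a$ and $\overline{\mathfrak a}$ coprime integral ideals. The ideal generated by $f(\xi)=\Phi_n(\xi)$ has norm $\ell^N$, is stable under complex conjugation and is divisible by $\mathfrak a$. Hence it is divisible by $\mathfrak a\overline{\mathfrak a}$, and the height of $\gamma$ is at most
\[
\frac{N\log\ell}{2M}\le\frac{\log\ell}{2\phi(\ell^a)}\le\frac{\log11}{20}<\frac{\log5}{12}.
\]
Thus $\gamma$ is a root of unity.

It remains to consider $\xi\in U_n$ when $m=\ell n$ is squarefree. The number $f(\xi)=\Phi_m(\xi)$ is divisible by $\ell$ and has norm $\pm\ell^N$, and $\ell$ is unramified in $\Q(\xi)$. So $(w(\xi))$ is a product of distinct primes above $\ell$. If $\eta\in U_\ell$, these are exactly the primes lying below the prime divisors of $w(\eta\xi)$. Since $\eta\xi\in U_m$, this set is stable under complex conjugation by the previous paragraph. Hence $\gamma$ is a unit.
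\end{proof}

By Lemmas~\ref{degree} and~\ref{phase}, every non-cyclotomic irreducible factor $w$ of $f$ satisfies
\begin{equation}\label{threeeighths}
\deg w\ge3M/8.
\end{equation}
So there are at most two such factors, counted with multiplicity, and there is at least one since $f(0)=2$. For an exceptional pair we therefore have
\begin{equation}\label{uv}
f=uv,\qquad v=Cv^*,\qquad u(0)=1,\qquad v^*(0)=2,
\end{equation}
where $u$ and $v^*$ are irreducible and non-cyclotomic, and $C$ is a product of cyclotomic polynomials.

\begin{lemma}\label{notinv}
Let $p$ be a prime dividing $m$. Suppose that either
\begin{itemize}
\item[(a)] $p^2\mid m$ and $p^2\nmid n$, or
\item[(b)] $m$ is squarefree and $p\ge11$.
\end{itemize}
Let $w$ be a non-cyclotomic irreducible factor of $f$. Then $w\notin\Z[x^p]$. Furthermore, for $\zeta\in U_p$,
\begin{equation}\label{lcm}
\deg\lcm\big(w(x),w(\zeta x)\big)\ge M-\deg\Psi_{m,p},
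\end{equation}
and the same holds with $\tilde w$ in place of $w$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{m,p}$, $\psi=\deg\Psi\le M/10$ and $g=\Psi\Phi_n$. Assume $w(x)=w_1(x^p)$. Since $w$ divides $\Psi f=\Phi_{m/p}(x^p)+g$, it divides $g(\zeta x)-g(x)$. This difference is not zero. In case (a) this is because $\Phi_n\notin\Z[x^p]$. In case (b) it is because $g(\xi)=0$ and $g(\zeta\xi)\ne0$ for a root $\xi$ of $\Psi$. Hence $\deg w\le N+\psi$, and \eqref{threeeighths} gives $N>M/4$. Now Lemma~\ref{phase} applies on $U_n$, and Lemma~\ref{degree} for $w_1/\tilde w_1$ yields
\begin{equation}\label{w1}
\deg w\ge\tfrac38\,p\,\phi(n_1),\qquad\text{where }n_1=n/\gcd(n,p).
\end{equation}

If $p\nmid n$, then $3pN/8\le N+\psi$. This is false in case (b), and it forces $p=2$ in case (a).

If $p\mid n$, set $\Theta=\Psi_{n,p}$, so that $g=\Phi_{n/p}(x^p)\Psi/\Theta$. Then $w$ divides the non-zero polynomial $\Psi(\zeta x)\Theta(x)-\Psi(x)\Theta(\zeta x)$, so $\deg w\le\psi+\deg\Theta$. In case (b) this is at most $M/5$, contrary to \eqref{threeeighths}. In case (a) it equals $\phi(n_1)$, and \eqref{w1} again forces $p=2$.

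We are left with case (a) and $p=2$, where \eqref{w1} reads $\deg w\ge3N/4$. The non-zero roots of $\Phi_n(-x)-\Phi_n(x)$ are closed under inversion. So this polynomial is divisible by $w\tilde w$, and $2\deg w\le N$, a contradiction.

Thus $w\notin\Z[x^p]$, and the polynomial $\Delta$ in \eqref{Delta} formed with $b=w$ and $c=\tilde w$ is non-zero. Divide it by $\gcd(w(x),w(\zeta x))$. The quotient has at least $M-\psi$ roots, and its degree is at most the left-hand side of \eqref{lcm}. The same argument applies to $\tilde w$.
\end{proof}

\section{Reduction to squarefree $m$}\label{secred}

For a Laurent polynomial $F$ and a fixed prime $p$, let $F_{[r]}$ be the sum of the terms of $F$ with exponents congruent to $r$ modulo $p$. We call these the \emph{components} of $F$. If $F$ is divisible by an element of $\Z[x^{\pm p}]$, then so is each of its components.

\begin{proposition}\label{descent}
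Suppose $(m,n)$ is exceptional and $p^2\mid m$ for a prime $p$. Then $p^2\mid n$, and $(m/p,n/p)$ is exceptional.
\end{proposition}

\begin{proof}
Assume $p^2\nmid n$, and let $w$ be $u$ or $v^*$. By Lemma~\ref{phase}, we have $w\equiv\epsilon x^j\tilde w\pmod{\Phi_m}$ for some $\epsilon=\pm1$ and $j\ge0$. Since $\Phi_m\in\Z[x^p]$, this congruence holds componentwise. Hence $\Phi_m$ divides each of the polynomials
\[
D_r=w_{[r]}\,\tilde w-w\,\tilde w_{[r-j]}.
\]
Here $\tilde w_{[s]}$ denotes a component of $\tilde w$. If $D_r=0$ and $p\nmid r$, then $w$ divides $w_{[r]}$, which has no constant term and has degree at most $\deg w$. So $w_{[r]}=\tilde w_{[r-j]}=0$. By Lemma~\ref{notinv}, some $D_r$ is therefore non-zero, and $2\deg w\ge M$.

As this holds for both $u$ and $v^*$, each has degree exactly $M/2$. Consequently, $D_r=D_r(0)\Phi_m$ for every $r$. If $p\mid j$, then every $D_r(0)$ is zero, which is impossible. So $p\nmid j$, $D_0(0)=w(0)$, and $D_r=0$ for $r\not\equiv0,j\pmod p$. It follows that
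\[
w=w_{[0]}+w_{[j]}\qquad\text{and}\qquad\tilde w=\tilde w_{[0]}+\tilde w_{[-j]},
\]
with all four components non-zero. Reversal permutes components, so $\tilde w_{[-j]}(1)$ is either $w_{[0]}(1)$ or $w_{[j]}(1)$. Now
\[
w(0)\Phi_m(1)=D_0(1)=w(1)\big(w_{[0]}(1)-\tilde w_{[-j]}(1)\big)
\]
excludes the first alternative and gives
\[
w(0)\Phi_m(1)=w_{[0]}(1)^2-w_{[j]}(1)^2.
\]
Thus both $\Phi_m(1)$ and $2\Phi_m(1)$ are differences of two squares. But $\Phi_m(1)$ is $1$ or a prime, so one of these numbers is $2$ modulo $4$. This contradiction shows that $p^2\mid n$.

We now have $f(x)=\Phi_{m/p}(x^p)+\Phi_{n/p}(x^p)$. By \eqref{uv}, the roots of $u$ are the roots of $f$ which are algebraic units but not roots of unity. This set is stable under multiplication by $p$th roots of unity. So $u$, and hence $v$, lies in $\Z[x^p]$. The pair $(m/p,n/p)$ satisfies \eqref{hyp} and is therefore exceptional.
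\end{proof}

\section{The squarefree case with $\phi(n)$ large}\label{seclarge}

In this section and the next, $m$ is squarefree and $p\ge11$ is a prime factor of $m$. We fix $\zeta\in U_p$ and set
\[
\Psi=\Phi_{m/p},\qquad\psi=\deg\Psi=\frac{M}{p-1},\qquad Y=\Psi\Phi_m=\Psi(x^p).
\]

\begin{proposition}\label{large}
If $N\ge250\psi$, then $(m,n)$ is not exceptional.
\end{proposition}

Assume otherwise. With $u$ and $v$ as in \eqref{uv}, set $W=\tilde uv$. Then $\deg W=M$ and
\begin{equation}\label{WW}
W(x)W(1/x)=f(x)f(1/x).
\end{equation}
Since $W=f\tilde u/u$, Lemma~\ref{phase} provides signs $\epsilon',\epsilon$ and integers $i,k$ such that
\begin{equation}\label{Wvalues}
W(\xi)=\epsilon'\xi^i\Phi_n(\xi)\ \text{ on }U_m,\qquad
W(\xi)=\epsilon\xi^k\Phi_m(\xi)\ \text{ on }U_n.
\end{equation}

\begin{lemma}\label{ksmall}
One can choose $\epsilon$ and $k$ so that $|k|<N-\psi$.
\end{lemma}

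\begin{proof}
Suppose first that $n$ is squarefree with at most one prime factor $\ge7$. Since $N\ge250$, we have $n=n_0q$ with $n_0\mid30$ and $q\ge37$ prime. Let $n'$ be the odd part of $n$. Then $\xi^{n'}$ is a fixed sign on $U_n$, so we can take
\[
|k|\le\frac{n'}2\le\frac{15}{16}\cdot\frac{37}{36}\,N<N-\psi.
\]

For all other $n$, we choose a prime $q\mid n$ as follows. If $p\mid n$, take $q=p$. If $p\nmid n$ and $n$ is not squarefree, take $q$ with $q^2\mid n$. In the remaining case $n$ has two prime factors $\ge7$, and we take one of them with $n/q\ne m/p$. Set
\[
\Theta=\Psi_{n,q},\qquad\theta=\deg\Theta,\qquad H=\Theta\Phi_n\in\Z[x^q].
\]
Then $\theta\le N/6$, the polynomials $\Theta$ and $\Psi$ are coprime, and the roots of $\Theta$ have order prime to $p$.

Fix a root $\xi$ of $\Psi$. If $q=p$, let $\eta=\zeta$. Otherwise, choose $\eta\in U_q$ with $\Psi(\eta\xi)\ne0$, which is possible because $m/p$ is squarefree. Define
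\begin{gather*}
A_1(x)=\Psi(x)\Theta(\zeta x),\qquad A_2(x)=\Psi(\zeta x)\Theta(x),\\
E(x)=A_1(x)A_2(\eta x)-A_1(\eta x)A_2(x).
\end{gather*}
The numbers $\zeta\xi$ and $\zeta\eta\xi$ have order divisible by $p$. Hence
\[
E(\xi)=-\Psi(\eta\xi)\Theta(\zeta\eta\xi)\Psi(\zeta\xi)\Theta(\xi)\ne0.
\]

Write $F\sim F'$ if $F-F'\in\C[x^{\pm1}]$. By \eqref{Wvalues},
\[
G:=\frac{W}{\Phi_m\Phi_n}\sim\epsilon'x^i\frac{\Psi}{Y}+\epsilon x^k\frac{\Theta}{H}.
\]
We eliminate poles in two steps. Since $Y(\zeta x)=Y(x)$,
\[
G_1(x):=\Psi(x)G(\zeta x)-\zeta^i\Psi(\zeta x)G(x)
\sim\epsilon x^k\left(\frac{\zeta^kA_1(x)}{H(\zeta x)}-\frac{\zeta^iA_2(x)}{H(x)}\right).
\]
Since $H(\eta x)=H(x)$,
\[
G_2(x):=A_1(x)G_1(\eta x)-\eta^kA_1(\eta x)G_1(x)\sim-\epsilon\zeta^i\eta^kx^k\frac{E(x)}{H(x)}.
\]
The function $G$ is regular at $0$ and vanishes to order $N$ at infinity. Therefore $b=HG_2$ is a polynomial of degree at most $2\psi+2\theta$. The same bound holds for $c=-\zeta^i\eta^kE\ne0$, and
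\[
b\equiv\epsilon x^kc\pmod H.
\]
Apply to the coefficients a $\Q$-linear map $\C\to\Q$ which does not annihilate $c$. This preserves the congruence, so we may suppose $b,c\in\Q[x]$.

Now $2\psi+2\theta<3N/8$. In particular, $c$ does not vanish on $U_n$, and $b/c$ agrees with $\epsilon x^k$ there. Lemma~\ref{degree} shows that $b/c=\pm x^{k'}$ with $|k'|<3N/8$. We replace $\epsilon x^k$ by this monomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Choose $k$ as in Lemma~\ref{ksmall}. By \eqref{Wvalues}, we can write
\begin{equation}\label{defT}
W=\epsilon x^k(\Phi_m+\Phi_nT),\qquad T\in\Z[x^{\pm1}].
\end{equation}
The exponents of $T$ lie in an interval which contains $0$ and $\delta$ and has length $\delta+|k|<M-\psi$. On $U_m$ we have $T(\xi)=\epsilon\epsilon'\xi^t$, where $t=i-k$. Thus $T(\zeta x)-\zeta^tT(x)$ has at least $M-\psi$ non-zero roots and must vanish identically. In other words, every exponent of $T$ is congruent to $t$ modulo $p$.

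We claim that $t\not\equiv0,\delta\pmod p$. From \eqref{defT},
\[
\epsilon x^{-k}W-f=\Phi_n(T-1),\qquad\epsilon x^{-k}W-\tilde f=\Phi_n(T-X).
\]
So $v^*$ divides $T-1$, and $\tilde u$ divides $T-X$. If $t\equiv0$, then $v^*(\zeta x)$ also divides $T-1$, and \eqref{lcm} forces $T=1$. This gives $\tilde u=\epsilon x^ku$, which is false. If $t\equiv\delta$, the same argument with $\tilde u$ forces $T=X$. This gives $v=\epsilon x^k\tilde v$, which is also false.

Write $\overline T(x)=T(1/x)$. The Laurent polynomial $1-T\overline T$ lies in $\Z[x^{\pm p}]$ and vanishes on $U_m$. Hence
\[
1-T\overline T=YK,\qquad K\in\Z[x^{\pm p}].
\]
Substituting \eqref{defT} into \eqref{WW} gives
\[
\Phi_m\,(T+X\overline T-1-X)=X\Phi_n\,(1-T\overline T),
\]
and therefore
\begin{equation}\label{star}
T+X\overline T-1-X=XK\Psi\Phi_n.
\end{equation}
Adding $X(1-T\overline T)=XKY$ to both sides, we obtain
\begin{equation}\label{product}
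(T-1)(1-X\overline T)=XK\Psi f.
\end{equation}

Each component of the left-hand side of \eqref{star} is divisible by $K$. If $p\nmid\delta$, one of these components is $-1$. If $p\mid\delta$, one of them is $T$, and $K$ divides $1-T\overline T$ as well. In both cases $K=\pm x^s$ for some $s$.

Since $YK$ is non-constant and invariant under $x\mapsto1/x$, the highest coefficient of $T\overline T=1-YK$ is $\pm1$. So the highest and lowest coefficients of $T$ are $\pm1$. As $t\not\equiv0,\delta\pmod p$, neither $T$ nor $X\overline T$ has a constant term. Hence the lowest coefficient on the left of \eqref{product} is $\pm1$, while on the right it is $\pm2$. This contradiction completes the proof.
\end{proof}

The final comparison of lowest coefficients is modeled on an argument of Borisov given in \cite[Section~2]{fms}.

\section{The squarefree case with $\phi(n)$ small}\label{secsmall}

We keep the notation $p$, $\zeta$, $\Psi$, $\psi$ and $Y$ of the previous section.

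\begin{proposition}\label{small}
If $N<250\psi$ and $p$ exceeds an effectively computable absolute constant, then $(m,n)$ is not exceptional.
\end{proposition}

All implied constants below are absolute and effective. Call an element of $\C(x)$ \emph{small} if its degree is $O(\psi)$. A bounded number of field operations on small elements produces a small element. The polynomial $\Phi_n$ is small, and $\delta=M-O(\psi)$. Since $M=(p-1)\psi$, we can make $M$ exceed any fixed multiple of $\psi$ by taking $p$ large, and we do so without further mention. Set $Z=x^{\lfloor\delta/2\rfloor}$.

The next lemma uses the device of differentiating to detect multiple roots, familiar from the Mason--Stothers theorem \cite{sto}.

\begin{lemma}\label{square}
Suppose $S\in\C(x)$ satisfies $S^2=D_2X^2+D_1X+D_0$ with $D_0,D_1,D_2$ small. Then $S=s_0+s_1Z+s_2X$ with $s_0,s_1,s_2$ small.
\end{lemma}

\begin{proof}
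After clearing denominators, we may suppose that $S$ and the $D_i$ are polynomials. If $D_1^2=4D_0D_2$, then $S$ has the form $s_0+s_2X$. If $D_0=D_2=0$, then $S/Z$ is small. We show that no other case occurs.

Assume otherwise. If $D_0=0$, we divide the equation by $Z^2$ and obtain one of the same type which is linear in $X$. So in all cases $S^2=Q(X)$, where $Q(z)=\sum D_iz^i$ has positive degree in $z$ and its roots are simple and non-zero. In particular, $\deg S\ge\delta/2$. Set
\[
Q^*(z)=\sum(xD_i'+i\delta D_i)z^i,
\]
where the prime denotes $d/dx$. Then $Q^*(X)=x(S^2)'$ is divisible by $S$. The resultant of $Q$ and $Q^*$ with respect to $z$ is a small polynomial divisible by $S$, so it is zero.

Let the algebraic function $\rho$ be a common root. Differentiating $Q(\rho)=0$ and comparing with $Q^*(\rho)=0$ gives
\[
(x\rho'-\delta\rho)\,\frac{\partial Q}{\partial z}(\rho)=0.
\]
Hence $\rho=cX$ for a constant $c\ne0$. But $Q(cX)\ne0$, because each $D_i$ has degree less than $\delta$.
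\end{proof}

We also need a theorem of F.~Beukers and C.~J.~Smyth \cite{bs}. Let $F\in\C[x^{\pm1},z^{\pm1}]$ be non-zero, with Newton polygon of area $V$. Then either $F$ has at most $22V$ zeros whose coordinates are both roots of unity, or it has infinitely many. In the latter case, $F$ has a factor $x^az^b-\omega$ with $(a,b)\ne(0,0)$ and $\omega$ a root of unity.

\begin{proof}[Proof of Proposition~\ref{small}]
Assume $(m,n)$ is exceptional, and take $u$ and $v$ as in \eqref{uv}. By \eqref{lcm}, both $u$ and $v^*$ have degree at least $(M-\psi)/2$. So $u$ and $v$ have degree $M/2+O(\psi)$, and $C$ is small. It also follows from \eqref{lcm} that $v(\zeta x)/v(x)$ has degree at least $M/2-O(\psi)$.

We first show that $u$ and $v$ are linear in $Z$ with small coefficients. By Lemma~\ref{phase} and \eqref{basic}, there are $\epsilon=\pm1$ and $j\in\Z$ such that
\[
u(\xi)/\tilde u(\xi)=\epsilon\xi^j,\qquad v(\xi)/\tilde v(\xi)=\epsilon\xi^{-j-\delta}\qquad\text{on }U_m.
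\]
For $a,b\in\{0,1,2\}$, define
\begin{gather*}
u_a=u(\zeta^ax),\qquad\hat u_a=\zeta^{aj}\tilde u(\zeta^ax),\\
v_a=v(\zeta^ax),\qquad\hat v_a=\zeta^{-a(j+\delta)}\tilde v(\zeta^ax),\\
d_{ab}=\frac{u_a\hat u_b-u_b\hat u_a}{Y},\qquad
d^*_{ab}=\frac{v_a\hat v_b-v_b\hat v_a}{Y},\qquad
E_{ab}=\frac{Xu_av_b-\hat u_a\hat v_b}{Y}.
\end{gather*}
For $a\ne b$, the numerators of $d_{ab}$ and $d^*_{ab}$ are rescaled forms of \eqref{Delta}. They are non-zero by Lemma~\ref{notinv}, have degree at most $M+\psi$, and are divisible by $Y/(\Psi(\zeta^ax)\Psi(\zeta^bx))$. Thus $d_{ab}$ and $d^*_{ab}$ are non-zero and small. From \eqref{basic},
\begin{equation}\label{diag}
E_{aa}=\frac{X-\zeta^{-a\delta}}{\Psi(\zeta^ax)}.
\end{equation}

By Cramer's rule, there are non-zero small $\lambda_0,\lambda_1,\mu_0,\mu_1$ with
\[
(u_2,\hat u_2)=\lambda_0(u_0,\hat u_0)+\lambda_1(u_1,\hat u_1),\qquad
(v_2,\hat v_2)=\mu_0(v_0,\hat v_0)+\mu_1(v_1,\hat v_1).
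\]
Set $R=\lambda_0\mu_1E_{01}$ and $R^*=\lambda_1\mu_0E_{10}$. Direct expansion gives
\begin{align*}
R+R^*&=E_{22}-\lambda_0\mu_0E_{00}-\lambda_1\mu_1E_{11},\\
RR^*&=\lambda_0\lambda_1\mu_0\mu_1\,(E_{00}E_{11}+Xd_{01}d^*_{01}).
\end{align*}
By \eqref{diag}, these are respectively linear and quadratic in $X$, with small coefficients. Lemma~\ref{square} therefore applies to $R-R^*$. We obtain
\[
E_{01}=e_0+e_1Z+e_2X
\]
with small $e_i$, and a similar expression for $E_{10}$. In the latter, the coefficient of $Z$ is $-\lambda_0\mu_1e_1/(\lambda_1\mu_0)$.

Substitute this into the identity $E_{00}v_1-E_{01}v=\tilde u\,d^*_{01}$. After multiplying by a small common denominator $c$, we have
\[
XR_1-Z\,ce_1v=R_0,
\]
where
\[
R_1=c\,(v_1/\Psi-e_2v),\qquad R_0=c\,(\tilde u\,d^*_{01}+v_1/\Psi+e_0v)
\]
and $ce_1v$ are polynomials of degree at most $M/2+O(\psi)$. If $e_1=0$, then $\deg R_0<\delta$ forces $R_1=0$. This makes $v_1/v$ small, a contradiction. So $e_1\ne0$, the monomial $Z$ divides $R_0$, and
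\[
ce_1v=(X/Z)R_1-R_0/Z.
\]
Comparing degrees shows that $R_0/Z$ and $R_1$ are small. Since $X/Z$ is $Z$ or $xZ$, we conclude that $v$ is linear in $Z$ with small coefficients. These can be taken in $\Q(x)$, by applying a $\Q$-linear map $\C\to\Q$ which does not annihilate $ce_1$. The identity $E_{00}u_1-E_{10}u=\tilde v\,d_{01}$ gives the same conclusion for $u$. Thus
\[
u=a_0+a_1Z,\qquad v=b_0+b_1Z,
\]
with small $a_i,b_i\in\Q(x)$ and $a_1b_1\ne0$.

Now consider
\[
\Pi(z)=\Big(z+\frac{a_0}{a_1}\Big)\Big(z+\frac{b_0}{b_1}\Big)-\frac{\Phi_n}{a_1b_1}=z^2+\pi_1z+\pi_0,
\]
so that $a_1b_1\Pi(Z)=\Phi_m$. Small functions have poles of order $O(\psi)$ at $x=0$. Hence, in $\Q((x))$, we have $a_0b_0=2+O(x)$ and $a_1b_1\pi_0=1+O(x)$. It follows that
\begin{equation}\label{disc}
\Big(\frac{a_0}{a_1}-\frac{b_0}{b_1}\Big)^2=\pi_1^2-\pi_0\big(8+O(x)\big).
\end{equation}

The polynomial $\Pi$ is irreducible over $\Q(x)$. Otherwise its roots would be small, and for one of them, say $\rho$, the polynomial $\Phi_m$ would divide the numerator of $Z-\rho$. That numerator is non-zero and has degree less than $M$.

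Multiply $\Pi$ by an element of $\Q[x]$ to obtain a primitive polynomial in $\Q[x][z]$. Its Newton polygon has area $O(\psi)$, and it vanishes at the $M$ points $(\xi,\xi^{\lfloor\delta/2\rfloor})$ with $\xi\in U_m$. By the theorem of Beukers and Smyth, $\Pi$ has a factor $z^2-\omega x^s$ or $z-\omega x^s$, where $\omega$ is a root of unity and $s\in\Z$. Since $\Pi$ is irreducible over $\Q(x)$, either
\[
\Pi=z^2\pm x^s\qquad\text{or}\qquad\Pi=(z-\omega x^s)(z-\overline\omega x^s).
\]
The lowest coefficient on the right of \eqref{disc} is $\pm8$ in the first case and $(\omega+\overline\omega)^2-8<0$ in the second. It is not the square of a rational number, and this is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound of two factors follows from \eqref{threeeighths}. Suppose $(m,n)$ is exceptional. Let $m_0$ be the product of the distinct primes dividing $m$, and set $d=m/m_0$. Repeated use of Proposition~\ref{descent} shows that every prime power $p^a\mid m$ with $a\ge2$ divides $n$. It also shows that $(m_0,n_0)$ is exceptional, where $n_0=n/d$, and that $f(x)=\Phi_{m_0}(x^d)+\Phi_{n_0}(x^d)$. By Propositions~\ref{large} and~\ref{small}, the prime factors of $m_0$ are bounded by an effective absolute constant $P$. This leaves finitely many $m_0$. For each of them, $\phi(n_0)<\phi(m_0)$ leaves finitely many $n_0$.
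\end{proof}

\section{Applications}\label{secapp}

We give three general consequences of Theorem~\ref{main}, followed by two examples which do not involve the constant $P$.

\begin{corollary}
Nicol's conjecture holds for all but finitely many pairs which satisfy \eqref{hyp} and have $\gcd(m,n)$ squarefree.
\end{corollary}

\begin{proof}
For an exceptional pair with $\gcd(m,n)$ squarefree, Proposition~\ref{descent} shows that $m$ is squarefree. There are only finitely many such pairs.
\end{proof}

\begin{corollary}
For each $n>1$, the non-cyclotomic part of $\Phi_m(x)+\Phi_n(x)$ is irreducible for all sufficiently large $m$.
\end{corollary}

\begin{proof}
Condition \eqref{hyp} holds for large $m$. In an exceptional pair $(dm_0,dn_0)$, the number $m_0$ is bounded and $d$ divides $n$.
\end{proof}

\begin{corollary}
Nicol's conjecture holds for all but $o(y^2)$ pairs $(m,n)$ with $1<m,n\le y$.
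\end{corollary}

\begin{proof}
The equation $\phi(m)=k$ has $o(k)$ solutions as $k\to\infty$ \cite{pom}, so $o(y^2)$ pairs have $\phi(m)=\phi(n)$. By symmetry, we may suppose $\phi(m)>\phi(n)$. The five excluded ratios account for $O(y)$ pairs. So do the exceptional pairs, since each is a multiple of one of finitely many pairs.
\end{proof}

\noindent\textbf{Example 1.}
Let $4\mid m$, and let $n>1$ be odd with $\phi(n)<\phi(m)$ and $m\ne4n$. Then \eqref{hyp} holds, and condition (ii) holds with $p^a=4$. So the non-cyclotomic part of $\Phi_m(x)+\Phi_n(x)$ is irreducible, however many prime factors $m$ and $n$ have.

\medskip
\noindent\textbf{Example 2.}
Suppose \eqref{hyp} holds and $m$ has no prime factor greater than $7$. If $(m,n)$ were exceptional, then Theorem~\ref{main} would produce an exceptional pair $(m_0,n_0)$ with $m_0\mid210$. Then $\phi(n_0)<48$, so $n_0\le500$. The computation in \cite{fms} excludes every such pair, and Nicol's conjecture therefore holds for $(m,n)$.

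\end{document}
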